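\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\smallskip\noindent{\sc #1}}
\newcommand{\stopproof}{\hfill$\Box$\par\smallskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp Criteria for Escape Orbits\\ in Non-Compact Flat Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the billiard in $\{x\ge0,\ 0\le y\le f(x)\}$, with $f\to0$, has a non-trivial orbit that runs to infinity without turning back. For decreasing $f$ we give an integral test that excludes such orbits. If $f'\to0$, the test is also necessary for their absence to be stable. We then treat non-monotone walls, and we find the optimal decay rates for monotone $C^k$, Gevrey and analytic walls. Explicit examples show that the thresholds are sharp.
\end{abstract}

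\section{Introduction}

Take a $C^1$ function $f:[0,\infty)\to(0,\infty)$ that tends to $0$ at infinity, and set $\Omega_f=\{(x,y):x\ge0,\ 0\le y\le f(x)\}$. A point travels in $\Omega_f$ with unit velocity $v=(v_x,v_y)$ and is reflected specularly at the boundary. We call the graph of $f$ the \emph{wall} and the $x$-axis the \emph{floor}. An \emph{escape orbit} is a forward trajectory, with finitely many collisions in finite time, along which $v_x>0$ and $x\to\infty$. The trajectory lying on the floor is not counted.

Leontovich \cite{leo} showed that there are no escape orbits if $f$ is eventually convex; see also King \cite{k}. Lenci \cite{l96} proved the same for twice differentiable decreasing $f$, with $f'<0$ eventually, under either of the conditions
\[
 \text{(A1)}\ \ \limsup_{x\to\infty}\frac{f'}{f}<0,
 \qquad
 \text{(A2)}\ \ f'\to0\ \text{ and }\ \limsup_{x\to\infty}\frac{ff''}{f'}<\infty .
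\]
He also sketched a decreasing wall that has an escape orbit, and left open how far his conditions are from being necessary. Later work on infinite cusps deals with convex $f$ \cite{l02,lpz} or with staircases \cite{ddl1,ddl2}. As far as we know, (A1) and (A2) are still the most general criteria for a smooth wall.

We improve on them in four ways.
\begin{enumerate}
\item A single integral test, which involves only $f$ and $f'$, contains both (A1) and (A2). When $f'\to0$, it holds if and only if the absence of escape orbits survives all sufficiently small horizontal deformations of the table (Theorem~\ref{t1}).
\item A bound on the total curvature excludes escape orbits even when $f$ is not monotone (Theorem~\ref{t2}).
\item If a monotone wall with bounded $k$-th derivative has an escape orbit, it cannot decay faster than $x^{-1/(k-2)}$. For Gevrey-$s$ walls the rate is $(\log x)^{-s}$. Both rates are attained (Theorem~\ref{t3}). In particular, a monotone table of finite area with $f'''$ bounded has no escape orbits.
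\item The model family of \cite{l96}, $f'=-x^{-\alpha}(c+\sin x^\beta)$, was covered there for $c>1$ and $\beta\le\alpha$. We find the exact critical value of $c$ for all $\alpha>1$ and $\beta>0$ (Theorem~\ref{t4}).
\end{enumerate}

Several of our tools come from earlier work. Lemma~\ref{l1} is essentially the starting point of \cite{l96}. The adiabatic invariant $f\sin\theta$ is classical for slowly varying channels \cite{gn,sal} and is used for dispersing cusps in \cite{cm,lpz}. The length scales in Theorem~\ref{t3} are those suggested by averaging theory \cite{n}, although we use no normal form. Lemma~\ref{l2} uses a multiplier in the manner of Morawetz \cite{mo}. Our examples rest on the method of sub- and supersolutions for monotone recurrences \cite{a}, which was applied to impact problems in \cite{ma}. The role of the third derivative recalls Halpern's theorem \cite{h} on accumulating collisions in convex tables.

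The criteria are proved in the next section. The last section contains the examples.

\section{The results}

Let $\theta\in[0,\pi/2)$ be the unsigned angle between $v$ and the $x$-axis. The letters $C,\kappa$ denote positive constants, which may depend on the orbit and change from line to line. Only the tail of $f$ matters, so we may translate $f$ or modify it on a bounded interval.

Suppose that an orbit alternates between wall and floor, reaching the wall at abscissae $x_n$ with angles $\theta_n$. Then
\begin{equation}\label{rec}
\begin{split}
 &(x_{n+1}-x_n)\tan\theta_{n+1}=f(x_n)+f(x_{n+1}),\\
 &\theta_{n+1}=\theta_n-2\arctan f'(x_n).
\end{split}
\end{equation}
Conversely, let $x_n\nearrow\infty$ and $\theta_n\in(0,\pi/2)$ solve (\ref{rec}), and suppose that
\begin{equation}\label{free}
 |f'|<\tan\theta_{n+1}\quad\text{on }[x_n,x_{n+1}].
\end{equation}
Then the corresponding broken line stays below the wall between the points $x_n$, so it is an escape orbit.

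We begin with monotone walls, that is,
\begin{equation}\tag{H}
 f'\le0 .
\end{equation}
Put $g=|f'|/f$ and, for $\lambda>0$,
\[
 g_\lambda(x)=\min\{g(t):\ 0\le t\le x\le t+\lambda f(t)\}.
\]
This function is lower semicontinuous, hence measurable.

\begin{theorem}\label{t1}
Assume {\rm(H)}.
\begin{itemize}
\item[\rm(a)] Suppose that
\begin{equation}\tag{C}
 \int_0^\infty g_\lambda(x)\,dx=\infty\quad\text{for every }\lambda>0 .
\end{equation}
Then $\Omega_f$ has no escape orbits. The same holds for $\Omega_{f\circ\psi}$, for every $C^1$ diffeomorphism $\psi$ of $[0,\infty)$ with $\psi'$ and $1/\psi'$ bounded.
\item[\rm(b)] Suppose that $f'\to0$ and {\rm(C)} fails. Then for every $\eps>0$ there is a $C^\infty$ diffeomorphism $\psi$ of $[0,\infty)$, with $|\psi'-1|<\eps$, such that $\Omega_{f\circ\psi}$ has an escape orbit.
\end{itemize}
\end{theorem}

\head{Remark.} Part (a) contains the theorem of \cite{l96}. Under (A1), $g_\lambda$ is eventually bounded below by a positive constant. Under (A2), $(\log g)'=(ff''/f'-f')/f\le C/f$, and $f\ge f(t)/2$ on $[t,t+\lambda f(t)]$ for large $t$. Hence $g_\lambda\ge e^{-2C\lambda}g$ eventually, and $\int^\infty g=\infty$ because $f\to0$.

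Moreover, (C) passes from $f$ to any other monotone profile $\tilde f$ with $|\tilde f'|\asymp|f'|$. Indeed, in that case $\tilde f\asymp f$, so $\tilde g_\lambda\ge\kappa g_{C\lambda}$.

\head{Proof.} We first record what an escape orbit implies. The orbit may hit the wall several times in a row.

\begin{lemma}\label{l1}
Assume {\rm(H)} and let an escape orbit be given. Then eventually $\theta\ge\theta_0>0$. Moreover, there are $\lambda>0$ and $x_n\nearrow\infty$ with
\begin{equation}\label{chain}
 x_{n+1}-x_n\le\lambda f(x_n),\qquad \sum_n|f'(x_n)|<\infty .
\end{equation}
\end{lemma}

\head{Proof.} The outer normal of the wall has a non-negative $x$-component. So $v_x$ never increases and $\theta$ never decreases. Since $f\to0$, the orbit cannot stay horizontal, and eventually $\theta\ge\theta_0>0$. From then on the particle descends after every collision with the wall.

Let $x_n$ be the abscissae of those wall collisions that directly follow a floor collision. Between $x_n$ and $x_{n+1}$ the particle descends by $f(x_n)$ and rises by $f(x_{n+1})\le f(x_n)$. This gives the first inequality, with $\lambda=2\cot\theta_0$. At $x_n$ the angle grows by $2\arctan|f'(x_n)|$. As $\theta<\pi/2$, these increments are summable, and so are the $|f'(x_n)|$. \stopproof

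\head{Part} (a). If $\Omega_{f\circ\psi}$ has an escape orbit, apply Lemma~\ref{l1} to $f\circ\psi$ and map the resulting points by $\psi$. We obtain a sequence that satisfies (\ref{chain}) for $f$, with some other $\lambda$. On $[x_n,x_{n+1}]$ we have $g_\lambda\le g(x_n)$. Therefore
\[
 \int_{x_0}^\infty g_\lambda\le\sum_n g(x_n)\,\lambda f(x_n)=\lambda\sum_n|f'(x_n)|<\infty ,
\]
which contradicts (C).

\head{Part} (b). Let $\int^\infty g_\lambda<\infty$ and $\eps<1$. Fix a large $\Lambda\ge\lambda+3$, and then a large $x_0$. Given $x_n$, put
\[
 J_n=[x_n+\Lambda f(x_n),\ x_n+(\Lambda+1)f(x_n)].
\]
Choose $\xi\in J_n$ with $f(x_n)g_\lambda(\xi)\le\int_{J_n}g_\lambda$, and let $x_{n+1}$ realize the minimum that defines $g_\lambda(\xi)$.

The map $t\mapsto t+\lambda f(t)$ is increasing for $t\ge x_0-\lambda f(0)$, and $x_{n+1}+\lambda f(x_{n+1})\ge\xi>x_n+\lambda f(x_n)$. So $x_{n+1}>x_n$ and $f(x_{n+1})\le f(x_n)$. It follows that
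\begin{equation}\label{steps}
 \Lambda-\lambda\le\frac{x_{n+1}-x_n}{f(x_n)}\le\Lambda+1,
 \qquad |f'(x_{n+1})|\le\int_{J_n}g_\lambda .
\end{equation}
In particular $x_n\to\infty$. Since $f'\to0$, the ratios $f(x_{n+1})/f(x_n)$ tend to $1$ as $x_0\to\infty$, uniformly in $n$. The intervals $J_n$ are disjoint, because
\[
 \min J_{n+1}\ge\xi+(\Lambda-\lambda)f(x_{n+1})>\xi+f(x_n)\ge\max J_n .
\]
Hence $\sum_n|f'(x_n)|\le|f'(x_0)|+\int_{x_0}^\infty g_\lambda$, which tends to $0$ as $x_0\to\infty$.

Now set $\cot\theta_0=\Lambda/2$, $\theta_{n+1}=\theta_n-2\arctan f'(x_n)$, $z_0=x_0$ and
\[
 z_{n+1}-z_n=\bigl(f(x_n)+f(x_{n+1})\bigr)\cot\theta_{n+1}.
\]
All the $\theta_n$ are as close to $\theta_0$ as we wish. By (\ref{steps}), the ratios $r_n=(x_{n+1}-x_n)/(z_{n+1}-z_n)$ satisfy $|r_n-1|<\eps/2$ if first $\Lambda$ and then $x_0$ are large enough.

Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le2$ and $\int\chi=1$. Let $\psi$ be the identity on $[0,z_0]$, and let
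\[
 \psi'(z)=1+(r_n-1)\,\chi\Bigl(\frac{z-z_n}{z_{n+1}-z_n}\Bigr)\quad\text{on }[z_n,z_{n+1}].
\]
Then $\psi(z_n)=x_n$ and $\psi'(z_n)=1$, so $(z_n,\theta_n)$ solves (\ref{rec}) for $f\circ\psi$. Condition (\ref{free}) holds because $|(f\circ\psi)'|<\tan\theta_0$ beyond $z_0$. \stopproof

If the wall is allowed to rise, $\theta$ can decrease and Lemma~\ref{l1} fails. The next criterion covers this case too.

\begin{theorem}\label{t2}
Let $f\in C^k$, $k\ge2$. Suppose either that $\gamma=0$ and {\rm(H)} holds, or that $\gamma>0$ and
\begin{equation}\tag{H$_\gamma$}
 \limsup_{x\to\infty}\frac{xf'(x)}{f(x)}<\gamma,\qquad f=O(x^{-a})\ \text{ for some }a>0 .
\end{equation}
If $x^\gamma f'(x)\to0$ and
\begin{equation}\label{curv}
 \liminf_{X\to\infty}\ \frac1{|\log f(X)|}\int_0^X x^{(k-1)\gamma}f^{k-2}\,|f^{(k)}|\,dx=0,
\end{equation}
then $\Omega_f$ has no escape orbits.
\end{theorem}

\head{Remark.} For $k=2$ and $\gamma=0$ this covers every monotone wall with $\int^\infty|f''|<\infty$. It also covers every wall, monotone or not, whose derivatives are all bounded and which satisfies, for some $a>0$,
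\begin{equation}\label{smooth}
 f=O(x^{-a}),\qquad \limsup_{x\to\infty} xf'/f<a .
\end{equation}
To see this, take $\gamma$ slightly below $a$ and $k$ large. The integral in (\ref{curv}) then converges. The Landau--Kolmogorov inequality $\|f'\|_\infty\le C_k\|f\|_\infty^{1-1/k}\|f^{(k)}\|_\infty^{1/k}$, applied on $[x,\infty)$, gives $x^\gamma f'\to0$.

\head{Proof.} Suppose that there is an escape orbit. We work at large $x$. Note that
\begin{equation}\label{small}
 x^{\gamma-1}f(x)\to0 .
\end{equation}
This is clear for $\gamma\le1$. For $\gamma>1$ it follows by integrating $f'=o(x^{-\gamma})$ from $x$ to $\infty$.

\begin{lemma}\label{l2}
Along the orbit, eventually $\theta\ge\kappa x^{-\gamma}$.
\end{lemma}

\head{Proof.} For $\gamma=0$ this is part of Lemma~\ref{l1}. Otherwise fix $b\in(0,\gamma)$ such that $xf'\le bf$ for large $x$. For $q\ge\gamma$ put $u=y/x$, $K=b(2q-1)/2$ and
\[
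 G=1-v_x-buv_y+Ku^2,\qquad M=x^{2q}G .
\]
On the wall, the vector $(1,bu)$ has a non-negative scalar product with the outer normal $(-f',1)$. So $v_x+buv_y$ does not increase at a wall collision, and $M$ does not decrease. Floor collisions leave $M$ unchanged. In free flight $\dot u=(v_y-uv_x)/x$, and with $v_y^2=1-v_x^2$ we find
\begin{equation}\label{Mdot}
 x^{1-2q}\dot M=(1-v_x)\bigl[2qv_x-b(1+v_x)+2Kuv_y\bigr]+2K(q-1)u^2v_x .
\end{equation}
Since $u\to0$, there is $v_*<1$ such that, for large $x$, the square bracket is at least $q-b>0$ whenever $v_x\ge v_*$. When $v_x<v_*$ and $x$ is large, we have instead $M\ge G\ge(1-v_*)/2$.

First take $q=\max(\gamma,1)$. The last term of (\ref{Mdot}) is then non-negative. Since $1-v_x\ge v_y^2/2$ and $(u,v_y)\ne(0,0)$,
\[
 G\ge\tfrac12(v_y-bu)^2+\tfrac b2(2q-1-b)u^2>0 .
\]
So $M$ is positive, and it can decrease only during flights on which it is at least $(1-v_*)/2$. Thus $M\ge\kappa$. As $G\le C(\theta+u)^2$, we get $\theta+u\ge\kappa x^{-q}$. But $u\le f/x=o(x^{-q})$, by (\ref{small}) and $f\to0$. Hence $\theta\ge\kappa x^{-q}$, which proves the lemma if $\gamma\ge1$.

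If $\gamma<1$, we have shown that $\theta\ge\kappa/x$, so $u=o(\theta)$. Now take $q=\gamma$. Then $G\sim1-v_x>0$, and the last term of (\ref{Mdot}) is $o(1-v_x)$. So the same argument applies and gives $\theta\ge\kappa x^{-\gamma}$. \stopproof

\head{Case} $k=2$. By Lemma~\ref{l2}, $|f'|=o(\theta)$ along the orbit. At a wall collision the incoming slope is at least $f'$ and the outgoing slope is at most $f'$. So the first is positive and the second is negative. Hence the orbit alternates between wall and floor, and (\ref{rec}) holds.

Put $d_n=x_{n+1}-x_n$. On $[x_n,x_{n+1}]$ we have
\[
 |f-f(x_n)|=o(d_n\tan\theta_{n+1})=o\bigl(f(x_n)+f(x_{n+1})\bigr).
\]
Therefore $f=(1+o(1))f(x_n)$ on this interval, and $d_n\le Cx_n^\gamma f(x_n)$.

Let $I_n=f(x_n)\sin\theta_n$. By the concavity of $\log\sin$ and by (\ref{rec}),
\begin{align*}
 \log\frac{\sin\theta_{n+1}}{\sin\theta_n}
 &\ge(\theta_{n+1}-\theta_n)\cot\theta_{n+1}
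 =-\frac{2d_n\arctan f'(x_n)}{f(x_n)+f(x_{n+1})}\\
 &=-(1+o(1))\int_{x_n}^{x_{n+1}}\frac{f'(x_n)}{f(x)}\,dx .
\end{align*}
We add $\log(f(x_{n+1})/f(x_n))=\int_{x_n}^{x_{n+1}}f'/f$. Using $|f'(x)-f'(x_n)|\le\int_{x_n}^{x_{n+1}}|f''|$ and the bound on $d_n$, we obtain
\begin{equation}\label{adia}
 \log\frac{I_{n+1}}{I_n}\ge-o(1)\int_{x_n}^{x_{n+1}}g\ -\ C\int_{x_n}^{x_{n+1}}x^\gamma|f''| .
\end{equation}
For large $x$ we have $g\le-f'/f+2\gamma/x$. If $\gamma>0$, we also have $\log X=O(|\log f(X)|)$. In both cases
\begin{equation}\label{var}
 \int_0^X g\le C|\log f(X)|\quad\text{for large }X .
\end{equation}
Now sum (\ref{adia}) and use $I_n\le f(x_n)$. Since $\log f$ varies by $o(1)$ on each step, we conclude that
\begin{equation}\label{total}
 \int_0^X x^\gamma|f''|\,dx\ge\kappa|\log f(X)|\quad\text{for all large }X .
\end{equation}
This contradicts (\ref{curv}) when $k=2$.

\head{Case} $k\ge3$. We combine (\ref{total}) with an interpolation inequality of a standard kind. We prove it because its constants will matter later.

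\begin{lemma}\label{l3}
Let $m\ge2$, $\rho>0$, $J=[a-\rho,b+\rho]$ and $p\in C^m(J)$. Then
\[
 \int_a^b|p'|\le\frac m\rho\int_J|p|+\frac{\rho^{m-1}}{(m-1)!}\int_J|p^{(m)}| .
\]
\end{lemma}

\head{Proof.} Bernstein's inequality \cite{dl} gives $|P'(0)|\le(m/\rho)\max_{[-\rho,\rho]}|P|$ for polynomials of degree less than $m$. By the Hahn--Banach theorem there is a signed measure $\mu$ on $[-\rho,\rho]$, of total variation at most $m/\rho$, with $P'(0)=\int P\,d\mu$ for all such $P$.

Write Taylor's formula as $p(x+t)=P_x(t)+r(x,t)$, with $\deg P_x<m$. Then
\[
 p'(x)=\int\bigl(p(x+t)-r(x,t)\bigr)\,d\mu(t).
\]
The integral form of the remainder gives $\int_a^b|r(x,t)|\,dx\le(\rho^m/m!)\int_J|p^{(m)}|$. It remains to integrate in $x$. \stopproof

Let $h=x^\gamma f$. By (\ref{small}) and $x^\gamma f'\to0$, the functions $x$, $f$ and $h$ vary by factors $1+o(1)$ over distances $O(h)$. Fix $L>0$ and a large $t_0$, and put
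\[
 \rho_i=Lh(t_i),\qquad t_{i+1}=t_i+\rho_i,\qquad J_i=[t_i-\rho_i,\ t_{i+1}+\rho_i].
\]
Then $t_i\to\infty$, and $J_i\subset[t_{i-2},t_{i+3}]$ for large $i$. For such $i$, Lemma~\ref{l3} with $p=f'$ and $m=k-1$ gives
\[
 \int_{t_i}^{t_{i+1}}x^\gamma|f''|\le\frac{2k}L\int_{J_i}g+2L^{k-2}\int_{J_i}x^{(k-1)\gamma}f^{k-2}|f^{(k)}| .
\]
Sum over the $i$ with $t_{i+3}\le X$. The last of the intervals $[t_i,t_{i+1}]$ ends at a point where $f=(1+o(1))f(X)$. So (\ref{total}) yields
\[
 \kappa|\log f(X)|\le\frac{10k}L\int_0^Xg+10L^{k-2}\int_0^Xx^{(k-1)\gamma}f^{k-2}|f^{(k)}|+O(1),
\]
with $\kappa$ independent of $L$. By (\ref{var}), the first term on the right can be absorbed if $L$ is large. This contradicts (\ref{curv}). \stopproof

For monotone walls we can say exactly how much decay a given smoothness allows.

\begin{theorem}\label{t3}
Assume {\rm(H)}. There are no escape orbits in either of the following cases.
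\begin{itemize}
\item[\rm(a)] For some $k\ge3$, $f\in C^k$, $f^{(k)}$ is bounded, and
\[ \liminf_{x\to\infty}\,x^{1/(k-2)}f(x)=0 . \]
\item[\rm(b)] For some $s\ge1$ and $A>0$, $|f^{(k)}|\le A^k(k!)^s$ for all $k\ge1$, and
\[ \liminf_{x\to\infty}\,(\log x)^sf(x)=0 . \]
\end{itemize}
Both rates are optimal. There are real-analytic $f$, with $f'<0$ and with the respective derivative bounds, which have an escape orbit and satisfy $f\sim x^{-1/(k-2)}$, respectively $f\sim(\log x)^{-s}$.
\end{theorem}

\head{Remark.} A monotone integrable $f$ satisfies $xf(x)\to0$. So (a) with $k=3$ gives the statement on tables of finite area made in the introduction.

\head{Proof.} The examples are constructed in Section 3. For the rest, suppose that there is an escape orbit, and take $x_n$ and $\lambda$ from Lemma~\ref{l1}. By the Landau--Kolmogorov inequality $f'\to0$, so $f(x_{n+1})/f(x_n)\to1$.

For large $j$, let $a_j$ be the first point where $f=2^{-j}$, and let $\ell_j=a_{j+1}-a_j$. Since $f'\to0$, we have $2^j\ell_j\to\infty$. If $[x_n,x_{n+1}]\subset[a_j,a_{j+1}]$, then
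\[
 f(x_n)-f(x_{n+1})\le\lambda2^{-j}\Bigl(|f'(x_n)|+\int_{x_n}^{x_{n+1}}|f''|\Bigr).
\]
As $j\to\infty$, the left-hand sides add up to $(\frac12-o(1))2^{-j}$, and the terms $|f'(x_n)|$ add up to $o(1)$. Hence $\int_{a_j}^{a_{j+1}}|f''|\ge1/(3\lambda)$ for large $j$.

Apply Lemma~\ref{l3} to $p=f'$ on $[a_j,a_{j+1}]$, with $\rho=Lm2^{-j}$ and $L=12\lambda$. Suppose that $\rho\le\min(\ell_{j-1},\ell_j)$. The first term in the lemma is then at most $(m/\rho)f(a_{j-1})=1/(6\lambda)$. Since $m^{m-1}/(m-1)!\le e^m$, we are left with
\begin{equation}\label{block}
 \frac1{6\lambda}\le3\,\ell_j\,e^m(L2^{-j})^{m-1}\,\|f^{(m+1)}\|_\infty .
\end{equation}

\head{Case} (a). Take $m=k-1$. The condition on $\rho$ holds for large $j$, and (\ref{block}) gives $\ell_j\ge\kappa2^{j(k-2)}$.

\head{Case} (b). The previous estimate with $k=3$ shows that $\ell_j\to\infty$. Take $m=\lfloor\delta2^{j/s}\rfloor$, where $\delta$ is defined by $eLA(2\delta)^s=e^{-1}$. Then $\rho\le L\delta$, so (\ref{block}) applies for large $j$. From $(m+1)!\le(2m)^m$ we get
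\[
 \|f^{(m+1)}\|_\infty\le A\bigl(A(2\delta)^s2^j\bigr)^m .
\]
Therefore $\ell_j\ge\kappa2^{-j}e^m$, and $\log\ell_j\ge\frac\delta2\,2^{j/s}$ for large $j$.

\smallskip
On $[a_{j+1},a_{j+2}]$ we have $x\ge\ell_j$ and $f\ge2^{-j-2}$. So in each case the lower limit in the statement is positive, a contradiction. \stopproof

\section{Discussion}

To test the theorems we need escape orbits in tables given by explicit formulas. We look for orbits that hit an oscillating wall once per oscillation. For large $x$ let
\begin{equation}\label{family}
 f'=F'\,(1+B\sin\varphi),\qquad f(\infty)=0 .
\end{equation}
Here $F,B,\varphi$ are smooth, $F$ is positive and decreases to $0$, and $\omega=\varphi'>0$. We assume that
\[
 F^{(j)}=O(x^{-j}F),\quad \omega^{(j)}=O(x^{-j}\omega),\quad B^{(j)}=O(x^{-j})\qquad(0\le j\le3).
\]
We put $\eta=1/(x\omega)$ and also assume that $x^\sigma\eta$ is non-increasing for some $\sigma>0$.

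With $U=F'B$, two integrations by parts give
\[
 f=F-\frac U\omega\cos\varphi+\frac{(U/\omega)'}{\omega}\sin\varphi
 +\int_x^\infty\Bigl(\frac{(U/\omega)'}\omega\Bigr)'\sin\varphi\,dt .
\]
The second term is $O(F\eta)$ and the third is $O(F\eta^2)$. The integral is at most $C\int_x^\infty F\eta^2\,dt/t=O(F\eta^2)$ in absolute value. Hence
\begin{equation}\label{fF}
 f\sim F,\qquad\text{and}\qquad f=F\,(1+O(\eta^2))\ \text{ where }\cos\varphi=0 .
\end{equation}

\begin{lemma}\label{l4}
Put $T=F\omega/\pi$ and
\[
 D_\pm=\frac{2\pi T'}{\omega(1+T^2)}+2\arctan\bigl(F'(1\pm B)\bigr),
 \qquad E=\frac{T\eta^2}{1+T^2}.
\]
If $D_+<0<D_-$ for large $x$, and $E=o(|D_\pm|)$, then $\Omega_f$ has an escape orbit.
\end{lemma}

\head{Proof.} Define $u_n<w_n$ by $\varphi(u_n)=2\pi n+\pi/2$ and $\varphi(w_n)=2\pi n+3\pi/2$. Set
\begin{align*}
 \vartheta(x,z)&=\arctan\frac{f(x)+f(z)}{z-x},\\
 R(t,x,z)&=\vartheta(x,z)-\vartheta(t,x)+2\arctan f'(x).
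\end{align*}
System (\ref{rec}) is equivalent to $R(x_{n-1},x_n,x_{n+1})=0$. We shall solve it with $x_n\in[u_n,w_n]$ for all large $n$.

Use the phase as the independent variable, so that $\partial_\varphi=\omega^{-1}\partial_x$. If $Q$ is any of $x$, $F$, $1/\omega$, $T$, then
\begin{equation}\label{slow}
 \partial_\varphi Q=O(\eta Q),\qquad\partial^2_\varphi Q=O(\eta^2Q).
\end{equation}
Let $x\in[u_n,w_n]$ and $z\in[u_{n+1},w_{n+1}]$. Then $z-x\asymp1/\omega$, so $\tan\vartheta(x,z)\asymp T$. On the other hand $f'=O(F/x)=O(\eta T)$ on $[x,z]$. Thus (\ref{free}) holds automatically for large $n$, and
\[
 \partial_x\tan\vartheta=\frac{f'(x)+\tan\vartheta}{z-x}>0,\qquad
 \partial_z\tan\vartheta=\frac{f'(z)-\tan\vartheta}{z-x}<0 .
\]
So, on these intervals, $R$ decreases in its first and third arguments.

Let $(\xi_n)$ be either $(u_n)$ or $(w_n)$, and define $m_n$ by $\varphi(m_n)=\varphi(\xi_n)+\pi$. Expanding about $m_n$, and using (\ref{fF}) and (\ref{slow}), we find
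\begin{align*}
 \xi_{n+1}-\xi_n&=\frac{2\pi}{\omega(m_n)}\,(1+O(\eta^2)),\\
 f(\xi_n)+f(\xi_{n+1})&=2F(m_n)\,(1+O(\eta^2)).
\end{align*}
Hence $\vartheta(\xi_n,\xi_{n+1})=\arctan T(m_n)+O(E)$. By (\ref{slow}) we also have $\partial_\varphi^2\arctan T=O(E)$. It follows that
\[
 R(\xi_{n-1},\xi_n,\xi_{n+1})=D_\pm(\xi_n)+O(E(\xi_n)),
\]
with the sign $+$ for $(u_n)$ and $-$ for $(w_n)$. For $n\ge N$, say, this is negative along $(u_n)$ and positive along $(w_n)$. By the monotonicity of $R$,
\[
 R(t,u_n,z)<0<R(t,w_n,z)
\]
for all $t\in[u_{n-1},w_{n-1}]$ and $z\in[u_{n+1},w_{n+1}]$.

The Poincar\'e--Miranda theorem states that a continuous map from a box in $\mathbb R^d$ to $\mathbb R^d$ has a zero if its $i$-th component takes opposite signs on the two faces orthogonal to the $i$-th axis, for each $i$. Fix $x_N=u_N$ and $x_{N'}=u_{N'}$. The theorem provides $x_n\in[u_n,w_n]$ solving the equations for $N<n<N'$. Letting $N'\to\infty$ along a diagonal subsequence, we obtain a solution for all $n>N$. It satisfies (\ref{free}), so it is an escape orbit. \stopproof

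Our first application is to the family introduced in \cite{l96}.

\begin{theorem}\label{t4}
Let $\alpha>1$, $\beta>0$, $c>0$, and let $f'(x)=-x^{-\alpha}(c+\sin x^\beta)$ for large $x$. Put
\[
 c_*=\frac{\alpha-1}{2\alpha-\beta-1}\ \text{ if }\beta<\alpha,\qquad c_*=1\ \text{ if }\beta\ge\alpha .
\]
Then $\Omega_f$ has an escape orbit if $c<c_*$, and has none if $c>c_*$. When $\beta>\alpha$ it also has one for $c=c_*$.
\end{theorem}

\head{Proof.} This is (\ref{family}) with $F=cx^{1-\alpha}/(\alpha-1)$, $B=1/c$ and $\varphi=x^\beta$. Here $T$ is a constant multiple of $x^{\beta-\alpha}$, and
\[
 \frac{2\pi T'}\omega=\frac{2c(\beta-\alpha)}{\alpha-1}\,x^{-\alpha},\qquad E=O(\eta\,x^{-\alpha}).
\]
Considering the three signs of $\beta-\alpha$ in turn, we get $x^\alpha D_\pm/2\to-c/c_*\mp1$. So Lemma~\ref{l4} applies when $c<c_*$. If $\beta>\alpha$ and $c=1$, then $D_-=2\pi(\beta-\alpha)E/\eta$, and the lemma applies again.

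If $c>1$, then $|f'|\asymp|F'|$, and $F$ satisfies (A2). By Theorem~\ref{t1} and the remark after it, there are no escape orbits.

There remains $c_*<c\le1$, which requires $\beta<\alpha$. By (\ref{fF}),
\[
 \limsup_{x\to\infty}\frac{xf'}f=\frac{(1-c)(\alpha-1)}c<\alpha-\beta ,
\]
where the inequality is equivalent to $c>c_*$. Choose $\gamma$ strictly between these two numbers. Then (H$_\gamma$) holds and $x^\gamma f'\to0$. Also $x^\gamma f''=O(x^{\gamma+\beta-\alpha-1})$ is integrable at infinity. So Theorem~\ref{t2} applies with $k=2$. \stopproof

Theorems~\ref{t1} and~\ref{t2} therefore reach the true threshold throughout this family. They also show that (\ref{smooth}) is sharp. Indeed, take $\beta=1$, $\alpha=a+1$ and $c<1/2$. All derivatives of $f$ are bounded, $f\asymp x^{-a}$, and there is an escape orbit. The quantity $\limsup xf'/f=a(1-c)/c$ can be any number larger than $a$.

\smallskip
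We turn to the examples announced in Theorem~\ref{t3}. Let $F=x^{-a}$ with $a>0$, or $F=(\log x)^{-s}$ with $s\ge1$. In (\ref{family}) take
\[
 B=1-F^2,\qquad\omega=\frac1F-1 .
\]
The standing assumptions hold with $\sigma=1$. For large $x$ the function $f$ is real-analytic, with $f\sim F$ and $f'\le F^2F'<0$.

Since $T=(1-F)/\pi$, the first term of $D_\pm$ is positive and of exact order $F|F'|$. The second term is $O(F^2|F'|)$ in $D_-$, and is asymptotic to $4F'$ in $D_+$. Finally $E\asymp F^2/x^2=o(F|F'|)$. By Lemma~\ref{l4} there is an escape orbit. It remains to bound the derivatives.

Let $F=x^{-a}$. Each differentiation of $f'$ costs at most a factor $O(x^a)$, so
\[
 f^{(k)}=O(x^{a(k-2)-1}).
\]
For $a=1/(k-2)$ this is bounded, which gives the example for Theorem~\ref{t3}(a). For $a>1$ we get a table of finite area with $f''\to0$ and an escape orbit, so a bounded second derivative would not suffice there. For all $a$ and $k$ we have $f^{k-2}f^{(k)}=O(1/x)$. So it would not suffice in Theorem~\ref{t2} that the quotient in (\ref{curv}) be bounded.

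Now let $F=(\log x)^{-s}$. For large $x$, the function $f'$ is holomorphic on the disc $|z-x|\le\frac14(\log x)^{1-s}$. There $|F'|\le1/x$, $|B|\le2$ and $|\omega|\le2(\log x)^s$. Hence $|\operatorname{Im}\varphi|\le\frac12\log x$ and $|f'|\le3x^{-1/2}$ on the disc. Cauchy's estimate and the inequality $(\log x)^m\le(2s)^m\,m!\,x^{1/(2s)}$ give
\[
 |f^{(m+1)}(x)|\le3\cdot4^m\,m!\,(\log x)^{(s-1)m}x^{-1/2}\le3\bigl(4(2s)^{s-1}\bigr)^m(m!)^s .
\]
After a translation, this is the example for Theorem~\ref{t3}(b).

\smallskip
Two questions remain open. We have not decided the case $c=c_*$, $\beta\le\alpha$ of Theorem~\ref{t4}. Also, when (C) fails, Theorem~\ref{t1} produces escape orbits in arbitrarily small deformations of $\Omega_f$, but it does not say whether $\Omega_f$ itself has one.

\end{document}
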